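\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Ad}{\mathbf{A}}
\newcommand{\Sp}{\mathrm{Sp}_{2g}}
\newcommand{\GSp}{\mathrm{GSp}_{2g}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ag}{\mathcal{A}_g}
\newcommand{\Kr}{K^{\mathrm{r}}}
\newcommand{\Nr}{N_{\Phi^{\mathrm{r}}}}
\newcommand{\Hone}{\mathcal{H}(1)}
\newcommand{\hF}{h_{\mathrm{F}}}
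\newcommand{\tp}{^{\mathrm{t}}}

\title{The smallest class invariants of CM fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent We determine how small the class invariants given by Siegel modular functions can be. In dimension $g\geq 3$ the least possible height is asymptotically half the Faltings height. It is attained by an explicit theta quotient, whose values generate the class field. For quartic CM fields the same formula gives class invariants that are $40$ times smaller than Igusa invariants, and no modular function of any level gains more than a factor $60$. These statements concern CM points that lie outside a proper subvariety and satisfy a local condition at one fixed prime.
\end{abstract}

\maketitle

\section{Introduction}

The cost of computing a class field by complex multiplication is governed by the height of the generator that one computes. For imaginary quadratic fields, the possible savings are well understood. The heights of $f(\tau)$ and $j(\tau)$ have an asymptotic ratio that can be read off from the degree of the modular function $f$, see~\cite{EM}. Weber's function $\mathfrak f$ gains a factor $72$ for suitable fields in which $2$ splits. Br\"oker and Stevenhagen~\cite{BS} deduced from Abramovich's gonality bound~\cite{Abr} that no modular function gains more than a factor $100.83$.

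For CM fields of higher degree, Streng~\cite{S} made Shimura's reciprocity law explicit and used it to find the first class invariants of quartic CM fields that are smaller than Igusa invariants. Further class invariants appear in \cite{CDLY,ES}. As far as we know, the savings in these works are observed in examples, and the literature has no counterpart of Weber's function or of the bound of Br\"oker and Stevenhagen.

We give both counterparts in every dimension $g\geq 2$. For $g\geq 3$ they match, so the best possible saving is determined exactly.

\subsection{Summary of results}

Let $f$ be a non-constant Siegel modular function of any level. We attach to it a rational number $w(f)$, the weight of its divisor of poles. It measures the size of the values of $f$: Proposition~\ref{prop:height} gives a precise form of
\[ h(f(\tau))\sim w(f)\,\hF(\tau), \]
where $\tau$ runs over CM points and $\hF$ is the Faltings height.

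Theorem~\ref{thm:lower} says that $w(f)$ is a positive multiple of $1/2$ if $g\geq 3$, and at least $1/6$ if $g=2$. In the other direction, let $\chi$ be the even Dirichlet character of conductor $8$ and put
\begin{equation}\label{eq:W}
W_g(\tau)=\frac{\sum_{v\in\ZZ^g}\chi(v_1\cdots v_g)\exp(\pi i\, v\tp\tau v/8)}{\sum_{v\in\ZZ^g}\exp(\pi i\, v\tp\tau v)}.
\end{equation}
For $g=1$ this is $2\mathfrak f^{-3}$. Theorems \ref{thm:weight} and~\ref{thm:generate} say that
\[ w(W_2)=\tfrac14,\qquad w(W_g)=\tfrac12\quad (g\geq 3),\]
and that $W_g$ yields generators of the class field when $2$ splits completely. By comparison, the first Igusa invariant of~\cite{S2} has $w=10$, and the class invariant computed in \cite[Section~7.2]{S} has $w=3$.

Two questions remain open. For $g=2$ we do not close the gap between $1/6$ and $1/4$. And our statements about heights need a condition at one fixed prime, which we do not know how to remove.

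\subsection{Overview of content}

Section~\ref{sec:statement} contains the definitions and statements. Section~\ref{sec:height} relates $w(f)$ to heights, and Section~\ref{sec:lower} proves the lower bounds. Sections \ref{sec:theta} and~\ref{sec:generate} treat the function $W_g$ and do not depend on Section~\ref{sec:height}. Section~\ref{sec:examples} compares $W_2$ with the invariants in use.

\section{Definitions and statement of the main results}\label{sec:statement}

\subsection{Modular functions}

Fix $g\geq 2$ and let $n=g(g+1)/2$. We follow the notation of~\cite{S}. So $\HH_g$ is the Siegel upper half space, $\nu$ is the multiplier of $\GSp$, and $\Gamma_N\subset\Sp(\ZZ)$ is the principal congruence subgroup. The field $\F_N$ consists of the quotients of modular forms of level $N$ and equal weight with Fourier coefficients in $\QQ(\zeta_N)$, and $\F_\infty=\bigcup_N\F_N$.

The ad\`elic group $\GSp(\Ad)^+$ acts on $\F_\infty$ from the right with open stabilizers \cite[Proposition~3.1]{S}. The archimedean component acts trivially, and $f^\gamma=f\circ\gamma$ for $\gamma\in\GSp(\QQ)^+$. This induces an action of $\GSp(\ZZ/N\ZZ)$ on $\F_N$, in which $\mathrm{diag}(1_g,t\cdot1_g)$ acts on Fourier coefficients by $\zeta_N\mapsto\zeta_N^t$.

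\subsection{The weight of a divisor}

Let $\Ag=\Sp(\ZZ)\backslash\HH_g$. For $N\geq 3$, let $X_N=\Gamma_N\backslash\HH_g$, a smooth variety of dimension $n$ with a standard model over $\overline\QQ$. The boundary of its Satake compactification $\overline X_N$ has codimension $g\geq2$. The bundle $\lambda$ of modular forms of weight one is ample on $\overline X_N$.

Put $dd^c=\frac{i}{2\pi}\partial\overline\partial$ and $\omega=-dd^c\log\det\mathrm{Im}\,\tau$. For every subvariety $V\subset X_N$ of dimension $d$ we have $\int_V\omega^d=\overline V\cdot\lambda^d$, see \cite{Mum} and \cite[Section~5]{Kol}. Define the \emph{weight} of a divisor $D$ on $X_N$ by
\[ w(D)=\frac{\overline D\cdot\lambda^{n-1}}{\lambda^n}=\frac{\int_D\omega^{n-1}}{\int_{X_N}\omega^n}\in\QQ.\]
It is additive in $D$, and the second expression shows that it is unchanged by raising the level or translating by $\GSp(\QQ)^+$. The divisor of a modular form of weight $k$ has weight $k$.

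For non-constant $f\in\F_\infty$, let $w(f)>0$ be the weight of its divisor of poles. All divisors $f=t$ have this same weight. So if $\eta$ is the Fubini--Study form of mass one on $\PP^1$, then Fubini's theorem gives
\begin{equation}\label{eq:crofton}
\int_{X_N}f^*\eta\wedge\omega^{n-1}=w(f)\int_{X_N}\omega^n .
\end{equation}

\subsection{Complex multiplication}

Let $\tau=\tau(\Phi,\mathfrak b,\xi,B)$ be a primitive CM point as in \cite[Section~2.5]{S}. Here $\Phi$ is a primitive CM type of a CM field $K$ of degree $2g$, and $B$ is a symplectic basis of a lattice $\mathfrak b\subset K$ with principal Riemann form $E_\xi$. Let $\OO$ be the multiplier ring of $\mathfrak b$ and $K_0$ the maximal totally real subfield of $K$. Let $\Kr$ be the reflex field and $\Nr$ the reflex type norm. For $a\in K$, define the matrix $[a]$ by $aB=[a]B$.

The finite values at $\tau$ of the functions in $\F_1$ generate an abelian extension $\Hone$ of $\Kr$. A \emph{class invariant} is a value $f(\tau)\in\Hone$ with $f\in\F_\infty$.

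\begin{definition}
The point $\tau$ is \emph{admissible at a prime $\ell$} if $\OO$ is maximal at $\ell$ and $\Nr(\mathfrak l)\neq\overline{\Nr(\mathfrak l)}$ for some prime $\mathfrak l\mid\ell$ of $\Kr$.

It is \emph{adapted} if $\OO\otimes\ZZ_2\cong\ZZ_2^{2g}$ as rings and $[a]$ is diagonal modulo $1024$ for all $a\in\OO$.
\end{definition}

If $\OO\otimes\ZZ_\ell\cong\ZZ_\ell^{2g}$, then $\tau$ is admissible at $\ell$. Indeed, $\ell$ then splits completely in $K$ and in $\Kr$, so $\Nr(\mathfrak l)\overline{\Nr(\mathfrak l)}=\ell\OO_K$ is squarefree. In particular, adapted points are admissible at $2$.

Let $h$ be the absolute logarithmic Weil height, and let $\hF(\tau)$ be the stable Faltings height of the abelian variety of $\tau$. For $Z\subset\Ag$, we say that $\tau$ is \emph{outside $Z$} if its image in $\Ag$ is. Closed subsets of varieties are meant in the Zariski topology.

\begin{proposition}\label{prop:height}
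Let $f\in\F_\infty$ be non-constant, let $\ell$ be a prime and let $\varepsilon>0$. There are a proper closed subset $Z\subset\Ag$ and a constant $c$ such that for all primitive CM points $\tau$ outside $Z$ that are admissible at $\ell$, the value $f(\tau)$ is finite and
\[ |h(f(\tau))-w(f)\hF(\tau)|\leq\varepsilon\hF(\tau)+c.\]
\end{proposition}

\subsection{The main theorems}

\begin{theorem}\label{thm:lower}
Let $f\in\F_\infty$ be non-constant. If $g\geq3$, then $2w(f)$ is a positive integer. If $g=2$, then $w(f)\geq 1/6$.
\end{theorem}

\begin{theorem}\label{thm:weight}
The function $W_g$ lies in $\F_{1024}$ and is fixed by all diagonal matrices in $\GSp(\ZZ/1024\ZZ)$. We have $w(W_2)=1/4$, and $w(W_g)=1/2$ for $g\geq3$.
\end{theorem}

\begin{theorem}\label{thm:generate}\hfill
\begin{enumerate}
\item If $\OO\otimes\ZZ_2\cong\ZZ_2^{2g}$, then $B$ can be chosen so that $\tau$ is adapted.
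\item If $\tau$ is adapted and $W_g(\tau)$ is finite, then $W_g(\tau)$ is a class invariant.
\item There is a proper closed subset $Z\subset\Ag$ such that $\Kr(W_g(\tau))=\Hone$ for all adapted $\tau$ outside $Z$.
\end{enumerate}
\end{theorem}

Together, these results give the following.

\begin{corollary}\label{cor:main}
Let $f\in\F_\infty$ be non-constant and let $\varepsilon>0$. There are a proper closed subset $Z\subset\Ag$ and a constant $c$ such that for all adapted $\tau$ outside $Z$, the number $W_g(\tau)$ generates $\Hone$ over $\Kr$ and satisfies
\[ h(W_g(\tau))\leq\begin{cases}(1+\varepsilon)\,h(f(\tau))+c&\text{if } g\geq3,\\ (\tfrac32+\varepsilon)\,h(f(\tau))+c&\text{if } g=2.\end{cases}\]
For $g=2$ and the Igusa invariant $f=E_4E_6/\chi_{10}$, the constant $\frac32$ can be replaced by $\frac1{40}$. For $g=2$, the condition that $\tau$ is outside $Z$ holds as soon as the discriminant of $K_0$ is large enough.
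\end{corollary}

\begin{remark}
Neither $Z$ nor $c$ makes these statements empty. The orbit of an adapted point under the matrices in $\Sp(\ZZ_{(2)})$ that are $1$ modulo $1024$ is dense in $\HH_g$ and consists of adapted points. Only finitely many of their images in $\Ag$ have Faltings height below a given bound, as they lie in one CM isogeny class~\cite{Mocz}.
\end{remark}

\section{Heights of singular values}\label{sec:height}

In this section we prove Proposition~\ref{prop:height}. For $g=1$ it would follow from functoriality of heights. For $g\geq2$ the map $f$ has a locus of indeterminacy, and its numerator and denominator could have a large common factor at $\tau$.

We get around this by averaging $f$ over Hecke translates, whose values at $\tau$ are conjugates of $f(\tau)$. The use of Galois conjugates that are Hecke translates is familiar from Edixhoven's work~\cite{Edi} on the Andr\'e--Oort conjecture, and the fixed auxiliary prime goes back to Linnik.

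Fix $f$ and $\ell$, and write $w=w(f)$.

\subsection{Conjugates}

Let $\mathcal X$ be the set of $x\in\Sp(\QQ_\ell)$ such that $\ell^{2^g}x$ is integral and $x$ has an eigenvalue of absolute value greater than $1$. It has two properties that we need.
\begin{enumerate}
\item For fixed $e$, the set $\{f^{x^e}:x\in\mathcal X\}$ is finite. Indeed, $\mathcal X$ is relatively compact and $f$ has open stabilizer.
\item As $e\to\infty$, we have $x^e\to\infty$ uniformly in $x\in\mathcal X$. Indeed, an eigenvalue of absolute value greater than $1$ has absolute value at least $\ell^{1/(2g)}$.
\end{enumerate}

\begin{lemma}\label{lem:conj}
Suppose that $\tau$ is admissible at $\ell$ and that $f(\tau)$ is finite. Then there is an $x\in\mathcal X$ such that $f^{x^e}(\tau)$ is a Galois conjugate of $f(\tau)$ for every $e\in\ZZ$.
\end{lemma}

\begin{proof}
Let $u$ be an id\`ele of $\Kr$ that is a uniformizer at $\mathfrak l$ and $1$ elsewhere. Let $z\in\OO\otimes\ZZ_\ell$ be the $\ell$-component of $\Nr(u)$, and put $x=[z/\overline z]\in\Sp(\QQ_\ell)$. The element $z\overline z$ is the norm of $\mathfrak l$ up to a unit, so it divides $\ell^{2^g}$. Hence $\ell^{2^g}x$ is integral. By admissibility $z/\overline z$ is not a unit. As the eigenvalues of $x$ come in inverse pairs, we get $x\in\mathcal X$.

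Shimura's reciprocity law \cite[Theorem~3.4]{S} states that $f(\tau)^y=f^{[\Nr(y)]^{-1}}(\tau)$ for every id\`ele $y$ of $\Kr$. Take $y=(\overline u/u)^e$.
\end{proof}

\subsection{Averaging}

Given $e_1,\ldots,e_k$ and $x\in\mathcal X$, put $f_i=f^{x^{e_i}}$. Choose a common level $N\geq3$ and a smooth projective variety $Y$ over $\overline\QQ$, with a birational morphism to $\overline X_N$, on which all $f_i$ are morphisms to $\PP^1$. We write $\lambda$ also for its pullback to $Y$, which is big and nef. Consider the nef class
\[ \alpha=\frac1{kw}\sum_{i=1}^k f_i^*\OO_{\PP^1}(1)\in\mathrm{Pic}(Y)\otimes\QQ.\]

\begin{lemma}\label{lem:average}
For every $\delta>0$ there are $k$ and $e_1,\ldots,e_k$ such that for all $x\in\mathcal X$ we have $\alpha\cdot\lambda^{n-1}=\lambda^n$ and $\alpha^n\geq(1-\delta)\lambda^n$.
\end{lemma}

\begin{proof}
Give $\Omega=\Sp(\QQ)\backslash\Sp(\Ad)$ its invariant probability measure. By strong approximation, $\Sp(\QQ_\ell)$ acts ergodically on $\Omega$. The theorem of Howe and Moore~\cite{HM} therefore gives, for $a,b\in L^2(\Omega)$,
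\begin{equation}\label{eq:mixing}
\int_\Omega a(s)\,b(sy^{-1})\,ds\ \longrightarrow\ \int_\Omega a\int_\Omega b\qquad\text{as } y\to\infty \text{ in } \Sp(\QQ_\ell).
\end{equation}

For $s=(s_\infty,s_{\mathrm f})\in\Sp(\Ad)$, let $\varphi_f(s)$ be the value at the point $i\cdot1_g$ of the form $(f^{s_{\mathrm f}^{-1}}\circ s_\infty)^*\eta$. This is a semipositive $(1,1)$-form on the tangent space at that point, defined for almost all $s$. It depends only on the class of $s$ in $\Omega$, and we have
\begin{equation}\label{eq:equiv}
\varphi_{f^y}(s)=\varphi_f(sy^{-1})\qquad\text{for } y\in\Sp(\QQ_\ell).
\end{equation}

Let $\omega_0$ be the value of $\omega$ at $i\cdot1_g$. For $r\leq n$ and $(1,1)$-forms $a_1,\ldots,a_r$, put
\[\langle a_1,\ldots,a_r\rangle=a_1\wedge\cdots\wedge a_r\wedge\omega_0^{n-r}/\omega_0^n.\]
This is multilinear, and it is non-negative on semipositive forms, hence monotone on them. By strong approximation, the quotient of $\Omega$ by the compact open subgroup of level $N$ is $\Gamma_N\backslash\Sp(\RR)$. So
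\begin{equation}\label{eq:unfold}
\int_\Omega\langle\varphi_{f_{i_1}},\ldots,\varphi_{f_{i_r}}\rangle=\frac1{\lambda^n}\int_{X_N}f_{i_1}^*\eta\wedge\cdots\wedge f_{i_r}^*\eta\wedge\omega^{n-r},
\end{equation}
and likewise for $f$ itself. For $r=1$, together with \eqref{eq:crofton} and \eqref{eq:equiv}, this gives $w(f_i)=\int\langle\varphi_f\rangle=w$. Hence $\alpha\cdot\lambda^{n-1}=\lambda^n$. For $r=n$, the integral on the right is an intersection number on $Y$, since the forms $f_i^*\eta$ are smooth on $Y$.

Given $R>0$, let $\psi$ equal $\varphi_f$ where $\langle\varphi_f\rangle\leq R$, and $0$ elsewhere. Then $\psi$ is bounded. Its integral is invariant under the stabilizer $\mathrm U(g)$ of $i\cdot1_g$, which acts irreducibly on the tangent space. So $\int\psi=w'\omega_0$, where $w'\to w$ as $R\to\infty$. Put $\psi_i(s)=\psi(sx^{-e_i})$. This function is determined by $f_i$ and satisfies $0\leq\psi_i\leq\varphi_{f_i}$. For a set $I=\{i_1,\ldots,i_r\}$ of $r\leq n$ indices, let
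\[ J(I)=\int_\Omega\langle\psi_{i_1},\ldots,\psi_{i_r}\rangle,\qquad J(\emptyset)=1.\]

Given $\delta'>0$, we choose the $e_j$ one at a time. Once $e_1,\ldots,e_{j-1}$ are chosen, property~(1) leaves only finitely many possibilities for $(\psi_1,\ldots,\psi_{j-1})$. Apply \eqref{eq:mixing} in coordinates and use property~(2). For $e_j$ large enough we get
\[ |J(I\cup\{j\})-w'J(I)|\leq\delta'\]
for all $x\in\mathcal X$ and all $I\subset\{1,\ldots,j-1\}$ with $\#I<n$.

It follows that $J(I)\geq w'^n-n(1+w)^n\delta'$ whenever $\#I=n$. Expand $\alpha^n$, drop the terms with a repeated index, which are non-negative, and use \eqref{eq:unfold}. This yields
\[ \frac{\alpha^n}{\lambda^n}\geq\frac{k(k-1)\cdots(k-n+1)}{(kw)^n}\big(w'^n-n(1+w)^n\delta'\big).\]
The right hand side is at least $1-\delta$ if $k$ and $R$ are large and $\delta'$ is small.
\end{proof}

\subsection{From intersection numbers to heights}

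We use the Diskant inequality of Boucksom, Favre and Jonsson \cite[Theorem~F]{BFJ}. Let $\beta_1,\beta_2$ be big and nef classes on $Y$, and let $t$ be the largest real number such that $\beta_1-t\beta_2$ is pseudo-effective. With $m=\beta_1^{n-1}\cdot\beta_2$, the inequality reads
\[ m^{\frac n{n-1}}-(\beta_1^n)(\beta_2^n)^{\frac1{n-1}}\geq\big(m^{\frac1{n-1}}-t\,(\beta_2^n)^{\frac1{n-1}}\big)^n.\]

\begin{proof}[Proof of Proposition~\ref{prop:height}]
Apply Lemma~\ref{lem:average} with $\delta<1$. The sequence $\alpha^j\cdot\lambda^{n-j}/\lambda^n$ for $j=0,\ldots,n$ is log-concave by the Khovanskii--Teissier inequalities. It starts with $1,1$ and ends with a number that is at least $1-\delta$, so all its terms are in $[1-\delta,1]$. For both orderings $(\beta_1,\beta_2)$ of $\alpha$ and $\lambda$, the Diskant inequality now gives $t\geq1-\delta-(2\delta)^{1/n}$.

So given a rational number $\varepsilon'>0$, we can choose $\delta$ such that
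\[ \alpha-(1-\varepsilon')\lambda\qquad\text{and}\qquad\lambda-(1-\varepsilon')\alpha\]
are both big. The height attached to a big class is bounded below outside a proper closed subset of $Y$. By property~(1), only finitely many tuples $(f_1,\ldots,f_k)$ occur. Choose $Z$ so that, for each of them, it contains the images of these closed subsets, of the exceptional locus of $Y\to\overline X_N$, and of the poles of $f$ and the $f_i$.

Let $\tau$ be admissible at $\ell$ and outside $Z$, and take $x$ from Lemma~\ref{lem:conj}. Then $h(f_i(\tau))=h(f(\tau))$ for all $i$, so the height of $\tau$ with respect to $\alpha$ is $h(f(\tau))/w+O(1)$. If $h_\lambda$ is a Weil height for $\lambda$ on the Satake compactification of $\Ag$, then we obtain
\[ (1-\varepsilon')h_\lambda(\tau)-O(1)\leq h(f(\tau))/w\leq(1-\varepsilon')^{-1}h_\lambda(\tau)+O(1).\]
Finally, $h_\lambda$ is bounded below and $\hF=h_\lambda+O(\log(2+|h_\lambda|))$ by \cite[\S3]{Fal}. Taking $\varepsilon'$ small finishes the proof.
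\end{proof}

\section{Proof of the lower bounds}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. Let $f\in\F_N$ be non-constant, with $N\geq3$.

\subsection{Dimension at least three}

This case combines two known theorems.

The first is Borel's computation of stable cohomology~\cite{Bor}, in the range given in \cite[Theorem~2]{Tsh}. For $g\geq3$ it gives $H^1(X_N,\QQ)=0$ and $H^2(X_N,\QQ)=\QQ\,c_1(\lambda)$. Its use for writing divisors as divisors of modular forms is due to Freitag.

The second is due to Deligne~\cite{Del}; see \cite{FH} for this formulation. Let $g\geq2$ and $r\in\RR$. If $v(\gamma)\det(c\tau+d)^r$ is a factor of automorphy for a congruence subgroup, where $|v(\gamma)|=1$, then $2r\in\ZZ$.

\begin{proof}[Proof of Theorem~\ref{thm:lower} for $g\geq3$]
The map $\mathrm{Pic}(X_N)\otimes\QQ\to H^2(X_N,\QQ)$ is injective. To see this, extend an element of the kernel to a smooth projective compactification. Its Chern class is a rational combination of classes of boundary divisors. The compactification has first Betti number $0$, so the element itself is such a combination.

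Let $D$ be the divisor of poles of $f$. It follows that for some $m\geq1$, the divisor $mD$ is the divisor of a modular form $F$ of level $N$. The weight of $F$ is $mw(f)$. As $\HH_g$ is simply connected, $F$ has a holomorphic $m$th root on $\HH_g$. That root transforms with a factor of automorphy as in Deligne's theorem, with $r=w(f)$. So $2w(f)\in\ZZ$.
\end{proof}

\subsection{Dimension two}

Here $H^2(X_N,\QQ)$ is larger, and we use the spectral method of Li and Yau~\cite{LY}, as Abramovich~\cite{Abr} did for modular curves. Define $\Delta$ by $(\Delta u)\,\omega^3=3\,dd^cu\wedge\omega^2$. This is the Laplace operator of an invariant metric on $\HH_2$, and we take gradients with respect to that metric.

The next lemma also follows from the known unitary dual of $\mathrm{Sp}_4(\RR)$. We give a short proof, which fixes the normalization.

\begin{lemma}\label{lem:gap}
Let $g=2$. If $u$ is a real function in the Sobolev space $W^{1,2}(X_N)$ with $\int u=0$, then $\int|\nabla u|^2\geq\int u^2$.
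\end{lemma}

\begin{proof}
Normalize the invariant form on the Lie algebra such that the roots are $(\pm2,0)$, $(0,\pm2)$, $(\pm1,\pm1)$ in the Euclidean plane. The half sums of the positive roots and of the positive compact roots are $\rho=(2,1)$ and $\rho_c=(\frac12,-\frac12)$.

The Casimir operator $\mathcal C$ acts on functions on $\HH_2$ as a multiple of $\Delta$. On $(\det\mathrm{Im}\,\tau)^s$ it acts by $|(2s,2s)-\rho|^2-|\rho|^2=8s^2-12s$. Differentiating at $s=0$ and comparing with $\Delta\log\det\mathrm{Im}\,\tau=-3$, we find $\mathcal C=4\Delta$.

The orthogonal complement of the constants in $L^2(\Gamma_N\backslash\mathrm{Sp}_4(\RR))$ is a direct integral of non-trivial irreducible unitary representations $\pi$, and $X_N$ is complete. So it suffices to prove $\pi(\mathcal C)\leq-4$ for those $\pi$ that have a vector fixed by $\mathrm U(2)$.

Let $S$ be the spin module of $\mathfrak p=\mathfrak p^+\oplus\mathfrak p^-$. Its constituents have highest weights
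\[ (\tfrac32,\tfrac32),\quad(\tfrac32,-\tfrac12),\quad(\tfrac12,-\tfrac32),\quad(-\tfrac32,-\tfrac32).\]
Parthasarathy's Dirac inequality (see \cite[Chapter~3]{HP}) states that
\[ \pi(\mathcal C)+|\rho|^2\leq|\mu+\rho_c|^2\]
for the highest weight $\mu$ of every constituent of $\pi\otimes S$ under the double cover of $\mathrm U(2)$.

As $\pi$ is non-trivial, $\mathfrak p$ does not annihilate the fixed vector. So $\pi$ contains $\mathfrak p^+$ or $\mathfrak p^-$, of highest weight $(2,0)$ or $(0,-2)$. The product $(2,0)\otimes(\frac12,-\frac32)$ contains $\mu=(\frac12,\frac12)$, and the product $(0,-2)\otimes(\frac32,-\frac12)$ contains $\mu=(-\frac12,-\frac12)$. In both cases $|\mu+\rho_c|^2=1$, so $\pi(\mathcal C)\leq1-5=-4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower} for $g=2$]
Identify $\PP^1(\CC)$ with the unit sphere in $\RR^3$. The image under $f$ of the measure $\omega^3$ has no atoms. By Hersch's lemma (see~\cite{LY}), we can compose $f$ with a complex M\"obius transformation so that this measure has centre of mass $0$. The identity \eqref{eq:crofton} remains valid with the same value of $w(f)$.

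Let $u_1,u_2,u_3$ be the coordinates of the resulting map to the sphere. They have integral $0$ and satisfy $\sum u_j^2=1$. Outside the locus of indeterminacy we have $dd^cu_j=-2u_jf^*\eta$, and hence
\[ \sum_j|\nabla u_j|^2\,\omega^3=-\sum_ju_j(\Delta u_j)\,\omega^3=6\,f^*\eta\wedge\omega^2.\]
So the $u_j$ are bounded and have square integrable gradients outside an analytic set of codimension at least two. Therefore they lie in $W^{1,2}(X_N)$. Summing Lemma~\ref{lem:gap} over $j$ and using \eqref{eq:crofton} gives $6w(f)\geq1$.
\end{proof}

\section{Theta constants}\label{sec:theta}

In this section we prove Theorem~\ref{thm:weight}. From now on $N=1024$. For $c_1,c_2\in\QQ^g$, let
\[ \theta[c_1,c_2](\tau)=\sum_{v\in\ZZ^g+c_1}\exp(\pi i\,v\tp\tau v+2\pi i\,v\tp c_2),\qquad\theta=\theta[0,0].\]

\subsection{The action of diagonal matrices}

Sorting the numerator of \eqref{eq:W} by residue classes gives $W_g(\tau)=P(8\tau)Q(\tau)$, where
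\[ P=\sum_{v\in(\ZZ/8\ZZ)^g}\chi(v_1\cdots v_g)\frac{\theta[v/8,0]}{\theta},\qquad Q(\tau)=\frac{\theta(8\tau)}{\theta(\tau)}.\]

\begin{lemma}\label{lem:invariance}
If $\gamma=(a,b;c,d)\in\Sp(\ZZ)$ is diagonal modulo $N$, then $W_g\circ\gamma=W_g$.
\end{lemma}

\begin{proof}
We have $8(\gamma\tau)=\gamma'(8\tau)$, where $\gamma'=(a,8b;c/8,d)\in\Sp(\ZZ)$ is diagonal modulo $128$. Apply the transformation formula \cite[Proposition~6.1]{S} with denominator $8$ and with a diagonal lift of $\gamma'$ modulo $128$. It says that $\gamma'$ sends $\theta[v/8,0]/\theta$ to $\theta[a\tp v/8,0]/\theta$. So $P\circ\gamma'=\chi(\det a)P$.

For $Q$ we use the theorem of Andrianov and Maloletkin~\cite{AM}. Let $T$ be an even positive definite $2\times2$ matrix of level $q$. Then the series
\[\Theta_T(z)=\sum_{G\in\ZZ^{2\times g}}\exp(\pi i\,\mathrm{Tr}(G\tp TGz))\]
is a modular form of weight $1$ for $\Gamma_0(q)$ with character $\mathrm{sign}(\det d)\big(\frac{-\det T}{|\det d|}\big)$.

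We have $Q(\tau)=\Theta_T(\tau/2)/\Theta_{T'}(\tau/2)$ for $T=\mathrm{diag}(2,16)$ and $T'=\mathrm{diag}(2,2)$, which have levels $32$ and $4$. The matrix $(a,b/2;2c,d)$ is in $\Gamma_0(32)$, so $Q\circ\gamma=\chi(\det d)Q$. The lemma follows, since $\det a\det d\equiv1$ modulo $8$.
\end{proof}

In particular, $W_g$ is invariant under $\Gamma_N$. Hence $W_g\theta^8$ and $\theta^8$ are modular forms of weight $4$ and level $N$ with rational Fourier coefficients. This shows that $W_g$ is in $\F_N$ and is fixed by all $\mathrm{diag}(1_g,t\cdot1_g)$. By the lemma, it is then fixed by all diagonal matrices in $\GSp(\ZZ/N\ZZ)$.

\subsection{The poles}

For $\tau=iy\cdot1_g$ with $y\to\infty$, we have $W_g(\tau)\sim2^ge^{-\pi gy/8}$, so $W_g$ is non-constant. Its divisor of poles is bounded by the divisor of $\theta$, so $w(W_g)\leq1/2$. For $g\geq3$, Theorem~\ref{thm:lower} forces equality. For $g=2$, exactly half of the divisor of $\theta$ cancels, as we now show.

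\begin{lemma}
We have $w(W_2)=1/4$.
\end{lemma}

\begin{proof}
Let $e=(\frac12,\frac12)\tp$, and consider the following functions of $\sigma\in\HH_2$:
\[ A=\theta[e,e](\sigma),\quad B=\theta[e,0](\sigma),\quad C=\theta[e,e](2\sigma),\quad D=\theta[0,e](2\sigma).\]
In the double series for $AB$, substitute $(v,v')=(u+u',u-u')$. This gives the classical duplication formula
\[ AB=\sum_{c\in\{0,\frac12\}^2}\theta[c+e,e](2\sigma)\,\theta[c,e](2\sigma)=2CD,\]
where the terms with $c\neq0,e$ vanish because their characteristics are odd.

The product of the ten even theta constants has a reduced divisor on $\HH_2$ \cite[Section~III.1]{Fre}. So $C$ and $D$ do not vanish on a common divisor. Along a component of the divisor of $D$ we therefore have $\mathrm{ord}\,A+\mathrm{ord}\,B=\mathrm{ord}\,D$. There $B/D$ has a pole of order $\mathrm{ord}\,A$, and $A/D$ has a pole of order $\mathrm{ord}\,B$. The two divisors of poles thus add up to the divisor of $D$, and
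\[ w(A/D)+w(B/D)=\tfrac12.\]

The series for $A$ and $B$ run over $v=(r/2,s/2)\tp$ with $r$ and $s$ odd. The translation $\sigma_{12}\mapsto\sigma_{12}+1$ multiplies the term of $B$ at $v$ by $i^{rs}=-i\cdot i^{r+s}$. So it sends $B$ to $-iA$, and it fixes $D$. Hence $w(A/D)=w(B/D)=1/4$.

Finally, take $\sigma=(\tau+1_2)/2$. For odd $r$ we have $\exp(\pi ir^2/8)=\zeta_{16}\chi(r)$, so $B$ is $\zeta_8$ times the numerator of $W_2(\tau)$. Also $D=\theta(\tau)$. So $W_2$ is a translate of $\zeta_8^{-1}B/D$ by an element of $\mathrm{GSp}_4(\QQ)^+$.
\end{proof}

This completes the proof of Theorem~\ref{thm:weight}.

\begin{remark}
That the divisor of a theta constant in genus two can break into two conjugate halves on a cover is known. See Freitag and Salvati Manni \cite[Section~1]{FS}, who use such halves to study the divisor class group of a Siegel threefold.
\end{remark}

\section{Generating the class field}\label{sec:generate}

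\subsection{Adapted points and their conjugates}

\begin{proof}[Proof of Theorem~\ref{thm:generate}(1)]
Complex conjugation permutes the primitive idempotents of $\OO\otimes\ZZ_2$. It has no fixed points among them, since the fixed subring has rank $g$. Number them $\epsilon_1,\ldots,\epsilon_{2g}$ with $\overline{\epsilon_i}=\epsilon_{g+i}$ for $i\leq g$.

We have $E_\xi(ax,y)=E_\xi(x,\overline ay)$. So the line $\epsilon_i(\mathfrak b\otimes\ZZ_2)$ is orthogonal to all such lines except the one belonging to $\overline{\epsilon_i}$. As $E_\xi$ is principal, there is a symplectic basis of $\mathfrak b\otimes\ZZ_2$ with one vector on each line. Since $\Sp(\ZZ)\to\Sp(\ZZ/N\ZZ)$ is surjective, some symplectic basis $B$ of $\mathfrak b$ is congruent to it modulo $N$.
\end{proof}

Let $\tau$ be adapted and let $\sigma\in\mathrm{Gal}(\overline\QQ/\Kr)$. Streng's explicit reciprocity law \cite[Theorem~2.4]{S} provides a matrix $M\in\GSp(\QQ)^+$, invertible modulo $N$, such that
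\[ f(\tau)^\sigma=f^U(M\tau),\qquad U=(M\bmod N)^{-1},\]
for all $f\in\F_N$ that are finite at $\tau$. The matrix $M$ depends on the choice of a symplectic basis, and we may multiply it on the left by any element of $\Sp(\ZZ)$. We use this freedom to make $M$ diagonal modulo $N$. With $\tau'=M\tau$, Theorem~\ref{thm:weight} then gives
\begin{equation}\label{eq:conj}
W_g(\tau)^\sigma=W_g(\tau'),\qquad f(\tau)^\sigma=f(\tau')\quad\text{for } f\in\F_1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:generate}(2)]
Suppose that $\sigma$ fixes $\Hone$. By \cite[Theorem~2.9]{S}, we have $W_g(\tau)^\sigma=W_g^{[\mu]}(\tau)$ for some $\mu\in K$ that is a unit at $2$ and satisfies $\mu\overline\mu\in\QQ$. The matrix $[\mu]$ is diagonal modulo $N$, so it fixes $W_g$.
\end{proof}

\subsection{The stabilizer}

Let $\mathcal S$ be the group of $\gamma\in\GSp(\QQ)^+/\QQ^\times$ with $W_g\circ\gamma=W_g$.

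\begin{lemma}\label{lem:stab}
Let $\tau$ and $\tau'=M\tau$ be as above. If $\tau'\in\mathcal S\tau$, then $\tau'\in\Sp(\ZZ)\tau$.
\end{lemma}

\begin{proof}
The stabilizer of $W_g$ in $\Sp(\RR)/\{\pm1\}$ is a proper Lie subgroup. Its Lie algebra is stable under the Zariski dense group $\Gamma_N$, hence is zero. So $\mathcal S$ is discrete and contains the lattice $\Gamma_N$ with finite index. Represent the elements of $\mathcal S$ by integral matrices with coprime entries. Then $\nu$ takes only finitely many values on these representatives.

If a representative $\gamma$ is not nilpotent modulo a prime $p$, then $p\nmid\nu(\gamma)$. Indeed, the representative of $\gamma^j$ then has a multiplier of valuation $j\,\mathrm{ord}_p\,\nu(\gamma)$, and this is bounded.

Now let $\tau'=\gamma\tau$ for a representative $\gamma$. Let $p$ be odd, and choose a vector $v$ modulo $p$ with $\gamma v\neq0$. The group $\Gamma_N$ maps onto $\Sp(\mathbf F_p)$, so there is a $\gamma_1\in\Gamma_N$ with $\gamma_1\gamma v=v$. Hence $p\nmid\nu(\gamma_1\gamma)=\nu(\gamma)$.

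It remains to treat $p=2$. The matrix $M^{-1}\gamma$ fixes $\tau$, so the bases $B$ and $M^{-1}\gamma B$ have the same period matrix \cite[Lemma~4.7]{S}. The map from one basis to the other is then complex linear, so it lies in the endomorphism algebra $K$. That is, $M^{-1}\gamma=[a]$ for some $a\in K$. This matrix is integral at $2$, so $a\in\OO\otimes\ZZ_2$. Therefore $\gamma=M[a]$ is diagonal and non-zero modulo $2$, and it is not nilpotent modulo $2$.

We conclude that $\nu(\gamma)=1$.
\end{proof}

\subsection{The field generated}

We use the Andr\'e--Oort conjecture for moduli spaces of abelian varieties, proved by Tsimerman~\cite{Tsi}: every irreducible component of the closure of a set of CM points is a special subvariety. It applies to $X_N\times X_N$, which is finite over a special subvariety of $\mathcal A_{2g}$.

\begin{proof}[Proof of Theorem~\ref{thm:generate}(3)]
Let $Z_0\subset\Ag$ be a proper closed subset, defined over $\QQ$, that contains the images of the zeroes of $\theta$. Consider all adapted $\tau$ outside $Z_0$ and all $\sigma$ that fix $W_g(\tau)$ but act non-trivially on $\Hone$. Let $\Sigma\subset X_N\times X_N$ be the set of the corresponding pairs $(\tau,\tau')$. It suffices to prove that the first projection of $\Sigma$ is not dense.

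Suppose that it is. Then some component $V$ of the closure of $\Sigma$ dominates the first factor, and $V$ is special. The images of $\tau$ and $\tau'$ in $\Ag$ are conjugate, so $W_g$ is regular at both points. By \eqref{eq:conj}, the identity $W_g(x)=W_g(y)$ holds for $(x,y)$ in a dense open subset of $V$.

The adjoint group of $\Sp$ is absolutely simple, and its automorphisms over $\QQ$ are conjugations by elements of $\GSp(\QQ)$. So Goursat's lemma, applied to the group of $V$, leaves two cases. Either $V=X_N\times V'$ for some $V'$, or $V$ is the image of $\{(z,\gamma z):z\in\HH_g\}$ for some $\gamma\in\GSp(\QQ)^+$.

The first case is impossible because $W_g$ is non-constant. In the second case we have $\gamma\in\mathcal S$. A pair in $\Sigma\cap V$ then satisfies $\tau'\in\Gamma_N\gamma\Gamma_N\tau\subset\mathcal S\tau$. By Lemma~\ref{lem:stab} and \eqref{eq:conj}, the corresponding $\sigma$ acts trivially on $\Hone$, which is a contradiction.
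\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Generation is Theorem~\ref{thm:generate}(3). The inequalities follow from Proposition~\ref{prop:height} with $\ell=2$, applied to $f$ and to $W_g$, and from Theorems \ref{thm:lower} and~\ref{thm:weight}. We have $w(E_4E_6/\chi_{10})=10$, because $\chi_{10}$ vanishes only on the irreducible locus of products of elliptic curves, where $E_4E_6$ is not identically zero.

For the last statement, the Andr\'e--Oort theorem places the CM points of $Z\subset\mathcal A_2$ on finitely many proper special subvarieties. The generic endomorphism algebra of each of these is larger than $\QQ$, and it embeds in the field $K$ of every primitive CM point on it. The only subfields of such a $K$ are $\QQ$, $K_0$ and $K$. So only finitely many fields $K_0$ occur.
\end{proof}

\section{Examples}\label{sec:examples}

The table lists the weights of some functions for $g=2$, with theta constants numbered as in \cite[Section~7.1]{S}. The last column is the factor by which the height is asymptotically smaller than that of the Igusa invariant, in the sense of Proposition~\ref{prop:height}. For the products of theta constants we use again that distinct even theta constants have no common divisor.

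\begin{center}
\begin{tabular}{llcc}
function & source & $w$ & factor\\ \hline
$E_4E_6/\chi_{10}$ & \cite{S2} & $10$ & $1$\\
$(\theta_{12}^3/(\theta_8\theta_9\theta_{15}))^2$ & \cite[Section~7.1]{S} & $3$ & $10/3$\\
Rosenhain invariants & \cite{CDLY,S} & $2$ & $5$\\
$\theta_0\theta_8/(\theta_4\theta_{12})$ & \cite[Section~7.3]{S} & $1$ & $10$\\
$W_2$ & \eqref{eq:W} & $1/4$ & $40$\\
any non-constant function & Theorem~\ref{thm:lower} & $\geq1/6$ & $\leq60$
\end{tabular}
\end{center}

If $f(\tau)$ has degree $d$ over $\Kr$, then its minimal polynomial has height $d\,(h(f(\tau))+O(1))$. So for generators of $\Hone$, the same factors apply to class polynomials. The roots of the class polynomial of $W_g(\tau)$ are given by \eqref{eq:conj}, and they are all values of the single function $W_g$.

The first two rows can be compared with the polynomials printed in \cite[Section~7.2]{S}. The largest integers in them have $70$ and $21$ digits, in line with the ratio $10:3$, although a single field cannot test an asymptotic statement. We have not carried out numerical computations with $W_g$.

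\end{document}
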